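# Deciding Equations in Disintegration Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disintegration Temporal Logic (DTL), due to Carelli and Finkbeiner, specifies probabilistic hyperproperties by conditioning on finite or infinite parts of an execution. Its known decision procedures either condition on finite histories only, or compare conditional probabilities only with 0 and 1 and restrict the system. We show that arbitrary polynomial equations between probabilities conditioned on infinite traces can be verified on every finite Markov chain. For each fixed specification built from such equations, LTL formulas and universal operators, verification takes polynomial time. As consequences, conditional independence of infinite traces and boundedness of information leakage are decidable in polynomial time.

We also locate the border of decidability. Equations and unrestricted qualitative reasoning together form a decidable fragment that contains both earlier ones, and admitting equations in any further argument position makes it undecidable. Finally, we classify all linear invariants of conditional probabilities. According to a geometric criterion, each is checkable in polynomial time, PSPACE-complete, or undecidable.

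## 1 Introduction

Information-flow requirements compare the executions of a system with one another, which makes them hyperproperties [10]. For a probabilistic system, such a requirement typically says that two conditional probabilities are equal: an observation should leave an attacker's belief unchanged. Probabilistic non-interference [15] is the standard example. Carelli and Finkbeiner [8] introduced *Disintegration Temporal Logic* (DTL) as a common language for these requirements. Its distinctive feature is that it can condition on an entire infinite trace, even one of probability zero.

Full DTL is undecidable, and the two decidable fragments of [8] make limited use of this feature. The *linear fragment* has equations, but conditions only on finite histories. The *qualitative fragment* conditions on infinite traces, but compares the results only with 0 and 1. Its algorithm also assumes an injective labeling and an independence property called cascade compatibility.

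Consider a system with a secret stream $h$, a public stream $l$ and a deliberately released stream $d$. We may require that, once all of $d$ is known, $l$ says nothing further about any secret bit:

$$\mathbb P\Big(\Box\big(\mathbb P(h\mid l,d)=\mathbb P(h\mid d)\big)\Big)=1. \tag{1}$$

Similarly, we may require that two components fail independently once the execution of their environment is fixed:

$$\mathbb P\Big(\mathbb P(\Diamond f_1\wedge\Diamond f_2\mid \mathit{Env})=\mathbb P(\Diamond f_1\mid \mathit{Env})\cdot\mathbb P(\Diamond f_2\mid \mathit{Env})\Big)=1. \tag{2}$$

Neither fragment covers these formulas, and they cannot be checked prefix by prefix. Suppose that $h$ is a constant random bit, that $l=h$, and that $d$ is a sequence of coin tosses whose bias depends on $h$. Then (1) holds by the law of large numbers, although the corresponding equation fails for every nonempty finite history. In general, the terms in (1) and (2) are limits of normalized random matrix products, and they can take uncountably many values.

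We show that equations between these limits can be decided exactly, with no assumption on the Markov chain.

1. **Identities.** For each fixed polynomial, we decide in polynomial time whether it vanishes almost surely on given conditional probabilities of regular events (Theorem 3). Different terms may condition on different infinite traces.
2. **Model checking.** The *equational fragment* combines such identities with nested temporal and probabilistic operators. It is decidable and contains both fragments of [8]. Each fixed sentence in its *universal* part, which includes (1) and (2), is checkable in polynomial time (Theorem 4).
3. **Security.** Conditional independence of infinite traces is decidable in polynomial time. So is the question whether leakage stays bounded or grows linearly (Corollaries 5 and 6).
4. **The border.** We determine, for every Boolean combination of linear constraints, whether checking it as an invariant is in PTIME, PSPACE-complete or undecidable (Theorem 16). We also show that each syntactic restriction on equations is necessary (Theorem 17).

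The central result is Theorem 11. It says that an identity holds in the limit exactly when each state has a nonnegative tensor satisfying certain linear equations. The limit itself never has to be computed.

We proceed as follows.

- Section 2 fixes the model, and Section 3 defines the fragment.
- Section 4 gives the security applications and discusses related work.
- Sections 5 and 6 develop the algorithms.
- Section 7 establishes the border of decidability, and Section 8 concludes.

## 2 Preliminaries

### 2.1 Notations

For a sequence $x=x_0x_1\cdots$, we write $x[n]=x_0\cdots x_{n-1}$ and $\sigma^nx=x_nx_{n+1}\cdots$. The cylinder $[u]$ consists of the infinite sequences with prefix $u$. For a set $G$ of words, $[G]$ is the union of their cylinders. For a set $D$ of sequences, $uD=\{ux\mid x\in D\}$. The all-ones column vector is $\mathbf 1$. All numbers in inputs are rational and written in binary.

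### 2.2 Modeling the system

A *Markov chain* $\mathcal M$ has a finite state set $S$, a stochastic matrix $P$, an initial distribution $\iota$ (a row vector), and a labeling $S\to 2^{AP}$. For $F\subseteq S$, the vector $\iota_F$ agrees with $\iota$ on $F$ and is zero elsewhere.

The random path is $X=X_0X_1\cdots$, and its law is $\Pr_\iota$, or simply $\Pr$. We write $\Pr_s$ for the law when the chain starts in $s$, and $\Pr_*$ when it starts uniformly. For every $\iota$ and $n$, the law of $\sigma^nX$ is at most $|S|\Pr_*$. Hence almost-sure statements about $\Pr_*$ transfer to all these laws.

An *observer* is a function $o$ from $S$ to a finite alphabet, applied to paths letter by letter. We write $\Pr(E\mid o)$ for the conditional probability of $E$ given the whole sequence $o(X)$.

### 2.3 Disintegration along an observer

Fix an observer $o$ and put $Y=o(X)$. When several observers are present, the following objects carry a superscript $o$.

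Let $M_a(s,t)=P(s,t)$ if $o(s)=a$, and $M_a(s,t)=0$ otherwise. For a word $w$, let $M_w$ be the corresponding product, so that $(M_w\mathbf 1)_s=\Pr_s(Y\in[w])$. Define

$$V=\operatorname{span}\{M_w\mathbf 1\mid w\text{ a finite word}\},\qquad Z(w)=\mathbf 1^{\top}M_w\mathbf 1,\qquad \beta[w]=\frac{M_w\mathbf 1}{Z(w)},$$

the last when $Z(w)>0$. Thus $\beta[w]$ is the distribution of $X_0$ under $\Pr_*$ given $Y\in[w]$.

Let $J(y,\cdot)$ be a disintegration of $\Pr_*$ given $Y=y$, and let $\beta(y)_s=J(y,[s])$. We abbreviate $\beta(o(X))$ to $\beta(X)$. By martingale convergence, $\Pr_*(D\mid Y[n])\to J(Y,D)$ almost surely for every cylinder $D$. In particular, $\beta[Y[n]]\to\beta(X)$. Almost surely,

$$\beta(X)\in V,\qquad \beta(X)\ge0,\qquad \beta(X)_{X_0}>0. \tag{3}$$

The last claim holds because $\Pr_*(X_0=s,\ \beta_s=0)=\mathbb E_*[\beta_s\,1_{\{\beta_s=0\}}]=0$.

**Lemma 1.** *Let $u\in S^n$ and $t\in S$. For $\Pr_\iota$-almost every observation $y$ and every measurable $D\subseteq[t]$,*

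$$\Pr\nolimits_\iota(uD\mid Y=y)=1_{\{o(u)=y[n]\}}\;\frac{\Pr_\iota[ut]\cdot J(\sigma^ny,D)}{\iota M_{y[n]}\,\beta(\sigma^ny)}.$$

*Proof.* The denominator is at least $\Pr_\iota[X[n+1]]\cdot\beta(\sigma^nX)_{X_n}$, so it is almost surely positive. Both sides vanish if $o(u)\ne y[n]$. Otherwise, let $D$ be a cylinder and let $w=(\sigma^ny)[m]$. The Markov property gives

$$\Pr\nolimits_\iota\big(uD\mid Y[n+m]=y[n+m]\big)=\frac{\Pr_\iota[ut]\,\Pr_t(D,\,Y[m]=w)}{\iota M_{y[n]}M_w\mathbf 1}=\frac{\Pr_\iota[ut]\,\Pr_*(D\mid Y[m]=w)}{\iota M_{y[n]}\,\beta[w]}.$$

Let $m\to\infty$. There are countably many cylinders, and they determine both measures. ∎

Summing over the words $ut$ that start in $F$ gives, almost surely for every $n$,

$$\Pr\nolimits_\iota(X_0\in F\mid o)=\frac{\iota_FM_{Y[n]}\,\beta(\sigma^nX)}{\iota M_{Y[n]}\,\beta(\sigma^nX)}. \tag{4}$$

Taking $\iota$ uniform shows that, almost surely,

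$$\beta(X)\text{ is a positive multiple of }M_{Y[n]}\,\beta(\sigma^nX). \tag{5}$$

### 2.4 Automata

A *regular event* is a set of paths given by a deterministic Rabin automaton. These are effectively the sets definable in monadic second-order logic (MSO) [18]. The following standard transformation (cf. [4]) moves regular events into the initial state.

**Lemma 2.** *Given $\mathcal M$ and regular events $E_1,\dots,E_m$, one can construct a chain $\mathcal M'$ whose path $X'$ projects letter by letter to $X$, such that almost surely:*

- *$X'$ is an MSO-definable function of $X$;*
- *each $E_j$ coincides with an event $\{X'_0\in F_j\}$.*

*For fixed $m$, the construction takes polynomial time.*

*Proof.* Take the product of $\mathcal M$ with the automata. Almost every path ends in a bottom strongly connected component (BSCC) $K$ and visits all its states infinitely often [3]. So $K$ determines each $E_j$.

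Let $h_K(s)$ be the probability of reaching $K$ from a product state $s$. Annotate every state of the path with its eventual component. The annotated path is a Markov chain on the pairs $(s,K)$ with $h_K(s)>0$. Its initial probabilities are $\iota(s)h_K(s)$, and its transition probabilities are $P(s,t)h_K(t)/h_K(s)$. The runs of the automata and the eventual component are MSO-definable. ∎

Observers of $\mathcal M$ are also observers of $\mathcal M'$, and conditional probabilities are unchanged.

## 3 The Equational Fragment

### 3.1 Syntax

*Qualitative formulas* $\gamma$, *terms* $t$ and *equational formulas* $\theta$ are generated by

$$\begin{aligned}
\gamma&::=a\mid\neg\gamma\mid\gamma\wedge\gamma\mid\bigcirc\gamma\mid\gamma\,\mathsf U\,\gamma\mid\mathbb P(\gamma\mid[A],B)>0,\\
t&::=r\mid t+t\mid t\cdot t\mid\mathbb P(\gamma\mid[A],B),\\
\theta&::=\gamma\mid t=0\mid\theta\wedge\theta\mid\theta\vee\theta\mid\bigcirc\theta\mid\gamma\,\mathsf R\,\theta\mid\mathbb P(\theta\mid[A],B)=1,
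\end{aligned}$$

where $a\in AP$, $A,B\subseteq AP$ and $r\in\mathbb Q$. Empty conditioning sets are omitted. Products of terms are an addition to DTL; our lower bounds do not use them.

As usual, $\phi\,\mathsf R\,\psi$ means $\neg(\neg\phi\,\mathsf U\,\neg\psi)$. The fragment therefore expresses $\Box\theta\equiv\mathit{false}\,\mathsf R\,\theta$ and $\theta\,\mathsf U\,\gamma\equiv\Diamond\gamma\wedge(\gamma\,\mathsf R\,(\theta\vee\gamma))$.

An *equational sentence* is a Boolean combination of statements $\mathbb P(\theta)=1$ and $\sum_i r_i\,\mathbb P(\gamma_i)\le r$. It is *universal* if all formulas $\gamma$ used to build it are LTL formulas. Every sentence of the linear fragment of [8] is universal, and every sentence of its qualitative fragment is equational.

### 3.2 Semantics

We use the semantics of [8], which is well defined up to null sets. A *cut* is a map $C:AP\to\mathbb N\cup\{\omega\}$. It determines the $\sigma$-algebra $\mathcal F_C$ generated by the truth values of each proposition $a$ at the times $j<C(a)$.

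At a cut $C$ and a time $n$, a formula $\phi$ denotes an event $\llbracket\phi\rrbracket(C,n)$. Boolean and temporal operators have their usual meaning and leave $C$ unchanged. The term $\mathbb P(\phi\mid[A],B)$ denotes the random variable

$$\Pr\big(\llbracket\phi\rrbracket(C',n)\mid\mathcal F_{C'}\big),\qquad C'(a)=\begin{cases}\omega&a\in B,\\ \max(C(a),n)&a\in A\setminus B,\\ C(a)&\text{otherwise.}\end{cases}$$

Sentences are evaluated at the zero cut and time 0.

### 3.3 Decidability

**Theorem 3.** *Fix a polynomial $p\in\mathbb Q[x_1,\dots,x_m]$. Given a Markov chain, observers $o_1,\dots,o_m$ and regular events $E_1,\dots,E_m$, one can decide in polynomial time whether*

$$p\big(\Pr(E_1\mid o_1),\dots,\Pr(E_m\mid o_m)\big)=0\quad\text{almost surely.}$$

**Theorem 4.** *Model checking equational sentences on finite Markov chains is decidable. For each fixed universal sentence, it takes time polynomial in the size of the chain.*

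The proofs are in Sections 5 and 6.

## 4 Expressing properties by equations

Let $H$, $L$ and $D$ be the sequences seen by three observers. We think of them as the secret, public and declassified parts of an execution. None of them needs to be a Markov process.

### 4.1 Conditional independence

The system reveals nothing beyond $D$ if the infinite sequences $H$ and $L$ are conditionally independent given $D$.

**Corollary 5.** *Conditional independence of $H$ and $L$ given $D$ is decidable in polynomial time.*

*Proof.* The property holds iff $\Pr(H\in[w]\mid L,D)=\Pr(H\in[w]\mid D)$ almost surely for every finite word $w$.

Run in parallel an independent chain that emits a random finite word $w$ followed by end markers, giving every word positive probability. Let both observers also see this chain. The event that $H$ starts with the emitted word is recognized by a three-state automaton. The infinitely many equations thus become one instance of Theorem 3, with $p=x_1-x_2$. ∎

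### 4.2 Bounded leakage

A weaker requirement tolerates some leakage but forbids a covert channel of positive rate. Let $I_n=I(H[n];L[n]\mid D[n])$ be the conditional mutual information after $n$ steps.

**Corollary 6.** *There is $c\ge0$ with $I_n=cn+O(1)$. Whether $c=0$ is decidable in polynomial time.*

*Proof.* For an observed sequence $Y$, let $a_n(\iota)$ be the entropy of $Y[n]$ under $\Pr_\iota$. We first show that $a_n(\iota)$ is linear in $n$ up to a bounded error.

Let $K$ be a BSCC with stationary distribution $\rho_K$. The observations before time $n$ and those from time $n$ on are independent given $X_n$. Under $\rho_K$, this gives

$$a_n+a_m-\log|S|\le a_{n+m}\le a_n+a_m.$$

By Fekete's lemma, $a_n(\rho_K)=n\,h_K(Y)+O(1)$, where $h_K(Y)$ is the entropy rate.

Choose a state $s_K$ in each BSCC, and let $\tau$ be the time of the first visit to a chosen state. This time has exponential tails, so $X[\tau+1]$ has finite entropy. Given such a prefix ending in $s_K$, the entropy of $Y[n]$ is within $\tau\log|S|$ of $a_n(s_K)$. Therefore

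$$a_n(\iota)=\sum_K\Pr\nolimits_\iota(\text{reach }K)\,a_n(s_K)+O(1).$$

The case $\iota=\rho_K$ shows that $a_n(s_K)=n\,h_K(Y)+O(1)$.

Writing $I_n$ as a combination of four entropies, we obtain $c=\sum_K\Pr(\text{reach }K)\,c_K$, where

$$c_K=\big(h_K(H,D)-h_K(D)\big)-\big(h_K(H,L,D)-h_K(L,D)\big).$$

Extend the stationary chain on $K$ to all integer times. Pinsker's formula (see [14]) states that jointly stationary finite-valued processes $U,W$ satisfy $h(U,W)-h(W)=\operatorname{Ent}(U_0\mid U_{<0},W_{\mathbb Z})$. Hence $c_K\ge0$, with equality iff for every letter $a$,

$$\Pr(H_0=a\mid H_{<0},D_{\mathbb Z})=\Pr(H_0=a\mid H_{<0},L_{\mathbb Z},D_{\mathbb Z})\quad\text{almost surely.}$$

Now fold the time axis. The process $(X_{-n-1},X_n)_{n\ge0}$ is a Markov chain on $K\times K$. Its initial distribution is $\rho_K(s)P(s,t)$, and its coordinates move independently, by the time reversal of $P$ and by $P$. Both conditionings above are given by observers of this chain, so Theorem 3 applies. ∎

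### 4.3 Related work

The closest algorithmic result is by Chen and Kiefer [9]. They decide in polynomial time whether two hidden Markov chains can be told apart almost surely; see also [16]. This is the identity $x(1-x)=0$ for a single conditional probability. Their proof uses martingales and linear programming, and for their problem our linear programs are essentially dual to theirs. Our certificates apply to all polynomials, several observers and nested conditioning.

Darwin and Kiefer [12] study the event that a likelihood ratio has a nonzero limit, and obtain PSPACE bounds for it. Lemma 14 below adapts their analysis. The PSPACE-completeness of the particular invariant $x>0$ is essentially their result.

The linear fragment of [8] is decided by applying Tzeng's method [19] to tensor products of matrices. We use the same linearization, but there every product ends after finitely many steps. To pass to infinite traces we use Lemma 9, a finite-dimensional form of the merging of opinions of Blackwell and Dubins [6]. Our resampling trees are iterated relatively independent joinings from ergodic theory [14].

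HyperPCTL [1] compares probabilities from different states but does not condition on observed traces. Van der Meyden and Patra [17] prove undecidability results for probabilistic knowledge with perfect recall. Like their reduction and that of [8], most of our undecidability proofs simulate probabilistic automata. Biondi et al. [5] study leakage and leakage rates of non-terminating Markovian programs. We know of no earlier procedure for Corollaries 5 and 6 with three arbitrary observers.

## 5 Certificates for Identities

Nested probabilistic operators refer to several paths, each drawn conditionally on an observation of another. We describe their joint law first. For Theorem 3 alone, it suffices to read this section with a tree that has a single node.

### 5.1 Resampling trees

**Definition 7.** A *resampling tree* is a finite rooted tree with node set $N$, in which each non-root node $c$ has a parent $c^-$ and an observer $e_c$. It defines a law $\nu_\iota$ on tuples $(X^v)_{v\in N}$ of paths. The root path has law $\Pr_\iota$. Each further path $X^c$ is drawn, with fresh randomness, from $\Pr_\iota$ conditioned on $e_c(X^c)=e_c(X^{c^-})$.

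Every $X^v$ has law $\Pr_\iota$. We write $\nu_*$ when $\iota$ is uniform, and we regard the tuple as one sequence $Q=Q_0Q_1\cdots$ over $S^N$.

A letter $q\in S^N$ is *live* if $\nu_*[q]>0$. A word $uq$ over $S^N$ is *possible* if $\nu_\iota[uq]>0$. It is *consistent* if $\Pr_\iota[u^vq^v]>0$ for all nodes $v$ and $e_c(u^c)=e_c(u^{c^-})$ for all non-root nodes $c$.

The process $Q$ need not be Markov. However, the null sets of its future depend only on its current letter.

**Lemma 8.** *If $uq$ is consistent, then for every measurable $D\subseteq[q]$ we have $\nu_\iota(uD)=0$ iff $\nu_*(D)=0$. In particular, $uq$ is possible iff it is consistent and $q$ is live.*

*Proof.* At the root $r$, the Markov property gives $\Pr_\iota(u^rD')=|S|\Pr_\iota[u^rq^r]\Pr_*(D')$ for $D'\subseteq[q^r]$.

At any other node, Lemma 1 expresses the kernel used by $\nu_\iota$ through the kernel used by $\nu_*$. The lemma applies almost surely because the parent has law $\Pr_\iota$, and its indicator is 1 by consistency. Adding the nodes one at a time yields

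$$\nu_\iota(uD)=\int_D\frac{|S|\prod_v\Pr_\iota[u^vq^v]}{\prod_c\iota M^{e_c}_{e_c(u^c)}\,\beta^{e_c}(X^{c^-})}\;d\nu_*.$$

Almost surely, $X^c$ and $X^{c^-}$ have the same $e_c$-observation. On $[q]$, the $c$-th factor of the denominator is therefore at least $\Pr_\iota[u^cq^c]\,\beta^{e_c}(X^c)_{q^c}$, which is positive by (3). So the density is positive and finite almost everywhere.

For the last claim, take $D=[q]$ and note that possible words are consistent. ∎

### 5.2 Long products of observation matrices

Fix an observer and let $\pi_n=\mathbf 1^\top M_{Y[n]}/Z(Y[n])$. This row vector is the distribution of $X_n$ under $\Pr_*$ given $Y[n]$. The next lemma says that, on the subspace $V$, long normalized products are close to having rank one. No ergodicity assumption is needed.

**Lemma 9.**

1. *For every $g\in V$, almost surely, $\ M_{Y[n]}\,g/Z(Y[n])-(\pi_ng)\,\beta(X)\to0$.*
2. *For all $n$ and $\varepsilon>0$, we have $\Pr_\iota(\pi_n(X_n)<\varepsilon)\le|S|^2\varepsilon$.*

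*Proof.* We work under $\Pr_*$, with the Euclidean norm.

**Part 1.** By linearity, assume that $g=M_w\mathbf 1$ with $|w|=m$. Put $\beta_n=\beta[Y[n]]$ and $p_n=\pi_ng$. Then $p_n\in[0,1]$ is the probability, given $Y[n]$, that the next $m$ observations spell $w$. Moreover,

$$M_{Y[n]}\,g/Z(Y[n])=p_n\,\beta[Y[n]w],$$

where the right side is read as zero if $p_n=0$. Consequently,

$$\big\|M_{Y[n]}\,g/Z(Y[n])-p_n\beta_n\big\|^2\le p_n\big\|\beta[Y[n]w]-\beta_n\big\|^2\le\mathbb E_*\big[\|\beta_{n+m}-\beta_n\|^2\;\big|\;Y[n]\big].$$

The sequence $\beta_n$ is a martingale of probability vectors, and its increments are orthogonal. Hence

$$\sum_n\mathbb E_*\|\beta_{n+m}-\beta_n\|^2\le m\sum_n\mathbb E_*\|\beta_{n+1}-\beta_n\|^2\le m.$$

The squared errors are therefore almost surely summable, and so tend to zero. Since $\beta_n\to\beta(X)$, the claim follows.

**Part 2.** Given $Y[n]$, the event has probability $\sum_{s:\,\pi_n(s)<\varepsilon}\pi_n(s)\le|S|\varepsilon$. Now use $\Pr_\iota\le|S|\Pr_*$. ∎

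### 5.3 The certificate theorem

Fix a resampling tree and $k$ *views* $(v_1,o_1),\dots,(v_k,o_k)$, each consisting of a node and an observer. Repetitions are allowed. Define

$$b=\bigotimes_{i=1}^k\beta^{o_i}(X^{v_i}),\qquad \mathcal V=\bigotimes_{i=1}^kV^{o_i},\qquad T_q=\bigotimes_{i=1}^kM^{o_i}_{o_i(q^{v_i})}\quad(q\in S^N).$$

Vectors in $\mathcal V$ have coordinates indexed by $S^k$. For a word $u$ over $S^N$, let $T_u$ be the product of the matrices of its letters.

**Definition 10.** A *certificate* for $q\in S^N$ is a vector $z\in\mathcal V$ with nonnegative coordinates and $z(q^{v_1},\dots,q^{v_k})=1$.

**Theorem 11.** *Let $\ell$ be a row vector indexed by $S^k$. Let $G$ be a set of nonempty words over $S^N$ that is closed under extension. The following are equivalent.*

- *(a) $\ell b=0$ holds $\nu_\iota$-almost surely on $[G]$.*
- *(b) Every $q\in S^N$ has a certificate $z_q$ such that $\ell\,T_uz_q=0$ for all possible words $uq\in G$.*

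*Proof.* **From (a) to (b).** Fix $q$. If no possible word $uq$ lies in $G$, take the all-ones vector. Otherwise $q$ is live.

Let $uq\in G$ be possible. By (5), $b(Q)$ is almost surely a positive multiple of $T_u\,b(\sigma^{|u|}Q)$ on $[uq]$. By (a) and Lemma 8, $\ell\,T_ub=0$ holds $\nu_*$-almost everywhere on $[q]$.

There are only countably many $u$, and $\nu_*[q]>0$. So some point of $[q]$ satisfies all these equations, as well as (3) for every view. The value of $b$ at this point, rescaled, is the required certificate.

**From (b) to (a).** Let $\pi^i_n$ and $Z^i_n$ be the quantities $\pi_n$ and $Z(Y[n])$ for the $i$-th view, and put $c_n=\bigotimes_i\pi_n^i$. For each $z\in\mathcal V$, almost surely,

$$\frac{T_{Q[n]}\,z}{\prod_iZ^i_n}-(c_nz)\,b\longrightarrow0. \tag{6}$$

For $z=g_1\otimes\dots\otimes g_k$, this follows from Lemma 9(1), because every path has law $\Pr_\iota$ and all factors are bounded. The general case follows by linearity. In particular, (6) holds simultaneously for the finitely many $z_q$.

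Almost surely on $[G]$, the word $Q[n]Q_n$ is possible and lies in $G$ for all large $n$. Then $\ell\,T_{Q[n]}z_{Q_n}=0$, and applying $\ell$ to (6) gives

$$(c_nz_{Q_n})\cdot\ell b\longrightarrow0. \tag{7}$$

It remains to show that the first factor does not tend to zero. Let $\mu_n=\min_i\pi^i_n(X_n^{v_i})$. Since $z_{Q_n}$ is nonnegative and has entry 1 at the actual current states,

$$c_nz_{Q_n}\ge\prod_i\pi_n^i(X_n^{v_i})\ge\mu_n^k.$$

By Lemma 9(2) and Fatou's lemma, the probability that $\mu_n<\varepsilon$ for all large $n$ is at most $k|S|^2\varepsilon$. Hence $\limsup_n\mu_n>0$ almost surely. Together with (7), this forces $\ell b=0$. ∎

For $k=0$ we read the empty tensor product as the number 1, and the theorem is immediate.

**Example 12.** A chain picks one of two coins, with biases in $(0,1)$, and tosses it forever. A state records the coin and the current outcome, and the observer sees only outcomes. Let $F$ be the states of the first coin, and let $x=\Pr(X_0\in F\mid o)$. The identity $x(1-x)=0$ corresponds to $\ell=\iota_F\otimes\iota_{S\setminus F}$.

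If the biases differ, then $V=\mathbb R^S$. The unit vector at $(s,s)$ is a certificate for $s$, and it satisfies (b) because $s$ belongs to only one coin. If the biases agree, the vectors of $V$ do not depend on the coin, and no certificate satisfies (b).

### 5.4 Algorithm

**Lemma 13.** *Let $p$ be a rational polynomial. For each of its variables, let $x_j$ be a conditional probability $\Pr_\iota(X_0\in F_j\mid o_j)$ evaluated on some path $X^{v_j}$ of a resampling tree. Let $G$ be as in Theorem 11 and given by a deterministic finite automaton. It is decidable whether $p(x)=0$ almost surely on $[G]$. For fixed $p$ and $|N|$, this takes polynomial time.*

*Proof.* **Linearization.** By (4) with $n=0$, we have $x_j=\iota_{F_j}\beta_j/\iota\beta_j$, where $\beta_j=\beta^{o_j}(X^{v_j})$. Let $d_j$ be the degree of $p$ in $x_j$. Multiplying $p(x)$ by the positive number $\prod_j(\iota\beta_j)^{d_j}$ gives a polynomial that is homogeneous of degree $d_j$ in each $\beta_j$. It equals $\ell b$ for a rational $\ell$, where the view $(v_j,o_j)$ is repeated $d_j$ times. So it suffices to decide condition (a) of Theorem 11 in polynomial time for fixed $k$ and $|N|$.

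**Linear programs.** Suppose that the live letters are known, and fix $q$. By Lemma 8, the words $u$ for which $uq$ is possible and in $G$ are accepted by a deterministic automaton of polynomial size.

We compute the span of the corresponding vectors $\ell T_u$ by saturation, as in [19]. Store $\ell$ at the initial state. Propagate each stored vector along all transitions, and keep a result only if it is linearly independent of the vectors already stored at its target. At most $|S|^k$ vectors are stored per state. Thus the words involved have polynomial length, and the entries have polynomial size. Bases of the spaces $V^{o_i}$ are computed in the same way.

The existence of $z_q$ is now a linear program of polynomial size.

**Live letters.** We use induction on $|N|$. With one node, all letters are live. Otherwise, remove a leaf $c$ and let $q'$ be the restriction of $q$ to the smaller tree. By Definition 7,

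$$\nu_*[q]=\int_{[q']}\beta^{e_c}(X^{c^-})_{q^c}\;d\nu_*.$$

So $q$ fails to be live exactly when the integrand vanishes almost surely on $[q']$. This is an instance of (a) with one view on the smaller tree. ∎

*Proof of Theorem 3.* Apply Lemma 2, and then Lemma 13 with one node and with $G$ the set of all nonempty words. ∎

## 6 Model Checking

### 6.1 Random markers

We reduce cuts and quantification over time to observers. A *cut expression* over variables $\bar n=(n_1,\dots,n_r)$, called *markers*, assigns to each proposition either $\omega$ or the maximum of a set of markers, with $\max\emptyset=0$. Updating a cut expression at time $n_j$ produces another one.

Let $\widehat{\mathcal M}$ be the product of $\mathcal M$ with $r$ independent three-state chains. The $j$-th records whether the current time is below, equal to or above a geometrically distributed number $n_j$. Every $\bar n\in\mathbb N^r$ has positive probability. A family $E(\bar n)$ of events of $\mathcal M$ is then a single event $\widehat E$ of $\widehat{\mathcal M}$, which is null iff every $E(\bar n)$ is null.

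For a cut expression $C$, let the observer $o_C$ see the marker chains, and let it see each proposition $a$ while the current time is below $C(a)$. This is a function of the state of $\widehat{\mathcal M}$. The markers are visible and independent of $X$. So on the event that they take the value $\bar n$,

$$\Pr(\widehat E\mid o_C)=\Pr\big(E(\bar n)\mid\mathcal F_{C(\bar n)}\big). \tag{8}$$

A family is *definable* if one MSO formula with free variables $\bar n$ defines each $E(\bar n)$ up to a null set. Equivalently, $\widehat E$ is regular up to a null set. Definable families are effectively closed under Boolean operations and quantification over markers, since these involve only countably many null sets.

### 6.2 Qualitative subformulas

**Lemma 14.** *Let $x=\Pr(X_0\in F\mid o)$. Up to a null set, $\{x=0\}=[G]$ for an extension-closed set $G$. This set is accepted by a deterministic automaton with $2^{O(|S|)}$ states whose transitions are computable in polynomial time.*

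*Proof.* Let $R_n$ be the support of $\iota_FM_{Y[n]}$, and define

$$h(s,R)=\Pr\nolimits_s\big(\beta(X)_t>0\text{ for some }t\in R\big).$$

By (4), $x>0$ iff $\beta(\sigma^nX)_t>0$ for some $t\in R_n$. The Markov property gives

$$\Pr(x>0\mid X_0,\dots,X_n)=h(X_n,R_n).$$

These values converge almost surely to the indicator of $x>0$. Since $h$ takes finitely many values, almost surely $x=0$ iff $h(X_n,R_n)=0$ for some $n$.

The automaton tracks $R_n$ and accepts from the first such $n$ onward. We have $h(s,R)=0$ iff, for every $t\in R$, the identity $\beta(X)_t=0$ holds $\Pr_s$-almost surely. This is condition (a) of Theorem 11 with one node and one view. It is decidable in polynomial time by the proof of Lemma 13. ∎

**Lemma 15.** *For every qualitative formula $\gamma$, cut expression $C$ and marker $n_j$, the family $\llbracket\gamma\rrbracket(C(\bar n),n_j)$ is effectively definable.*

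*Proof.* We use structural induction. Atoms are definable, and Boolean and temporal operators are covered by the closure properties above.

Consider $\mathbb P(\gamma\mid[A],B)>0$, with updated cut expression $C'$. By induction and (8), it denotes the event $\{\Pr(\widehat E\mid o_{C'})>0\}$ of $\widehat{\mathcal M}$ for a regular $\widehat E$. By Lemmas 2 and 14, this is almost surely a regular property of the transformed path. That path is MSO-definable from the path of $\widehat{\mathcal M}$, so the family is definable. ∎

### 6.3 Correctness and the algorithm

*Proof of Theorem 4.* By Lemma 15, each $\mathbb P(\gamma_i)$ at the top level is the probability of a regular event, and can be computed [3]. It remains to decide statements $\mathbb P(\theta)=1$, that is, whether $\theta$ fails only on a null set.

**Unfolding a violation.** Write $\langle C\rangle E$ for the event $\{\Pr(E\mid\mathcal F_C)>0\}$. Push the negation into $\theta$, introducing a fresh marker for each temporal operator. At $(C,n)$:

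- conjunctions and disjunctions are exchanged;
- $\bigcirc\theta'$ fails iff $\theta'$ fails at $(C,n')$ for some $n'$ with $n'=n+1$;
- $\gamma\,\mathsf R\,\theta'$ fails iff, for some $n'\ge n$, $\theta'$ fails at $(C,n')$ and $\gamma$ fails at $(C,j)$ for all $n\le j<n'$;
- $\mathbb P(\theta'\mid[A],B)=1$ fails on the event $\langle C'\rangle\llbracket\neg\theta'\rrbracket(C',n)$.

The side conditions and the negated qualitative formulas are definable by Lemma 15.

Up to null sets, both intersection and $\langle C\rangle$ commute with countable unions. Hence the violation event is a finite union of events $\bigcup_{\bar n}\delta(\bar n)$. Each $\delta$ is built by $\cap$ and the operators $\langle C\rangle$ from *basic conditions*, namely definable families and disequations $t\ne0$. We test each $\delta$ separately.

**Removing markers and automata.** Pass to $\widehat{\mathcal M}$, and apply Lemma 2 to all regular events that occur, including those inside terms. By (8), $\delta$ becomes a single event. It is built by $\cap$ and operators $\langle o\rangle E=\{\Pr(E\mid o)>0\}$. Its basic conditions have the forms $X_0\in F$ and $p(x)\ne0$, where each variable is some $\Pr(X_0\in F_j\mid o_j)$.

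**Building the tree.** Create a root, and one node $c$ with $e_c=o$ for each occurrence of an operator $\langle o\rangle$. Arrange the nodes according to the nesting. Attach each basic condition to the nearest enclosing node, or to the root if there is none. The subexpression at a node $v$ is then

$$\delta_v=B_v\cap\bigcap_{c^-=v}\langle e_c\rangle\delta_c,$$

where $B_v$ is the conjunction of the basic conditions at $v$.

Let $f_v(X^v)$ be the probability, given $X^v$, that $X^w\in B_w$ for all nodes $w$ in the subtree of $v$. By Definition 7,

$$f_v=1_{B_v}\prod_{c^-=v}\mathbb E(f_c\mid e_c).$$

For $f\ge0$, the events $\{\mathbb E(f\mid o)>0\}$ and $\langle o\rangle\{f>0\}$ agree almost surely. By induction, $\{f_v>0\}=\delta_v$ almost surely. So $\delta$ has positive probability iff all basic conditions hold together with positive $\nu_\iota$-probability.

Let $G$ consist of the words whose first letter meets all conditions $X_0^v\in F$. Let $p$ be the product of the polynomials in all disequations, each evaluated on the path of its own node. Then $\delta$ is null iff $p=0$ almost surely on $[G]$. Lemma 13 decides this.

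**Complexity.** For a fixed universal sentence, all definable families come from LTL formulas and constraints on markers. Their automata do not depend on $\mathcal M$, and neither do the polynomials or the shapes of the trees. Every step then takes polynomial time. ∎

## 7 The Border of Decidability

### 7.1 Invariants

A set $\Omega\subseteq[0,1]^m$ is *semilinear* if it is a Boolean combination of rational linear inequalities. These are exactly the constraints that DTL comparisons can place on $m$ probabilities. For fixed $\Omega$, the problem $\mathrm{Inv}(\Omega)$ takes a chain $\mathcal M$ and sets $A_i,B_i\subseteq AP$, and asks whether

$$\mathcal M\models\mathbb P\Big(\Box\big(\,(\mathbb P(\Diamond a_i\mid[A_i],B_i))_{i\le m}\in\Omega\,\big)\Big)=1.$$

A *face* of the cube is a product of $m$ sets, each equal to $\{0\}$, $\{1\}$ or $(0,1)$. We call $\Omega$ *flat on* a set $\Phi$ if $\Omega\cap\Phi$ is the intersection of $\Phi$ with a finite union of rational affine subspaces.

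**Theorem 16.** *Let $\Omega\subseteq[0,1]^m$ be semilinear.*

1. *If $\Omega$ is flat on the cube, then $\mathrm{Inv}(\Omega)$ is in PTIME.*
2. *If $\Omega$ is flat on every face but not on the cube, then $\mathrm{Inv}(\Omega)$ is PSPACE-complete.*
3. *Otherwise, $\mathrm{Inv}(\Omega)$ is undecidable.*

*The upper bounds remain valid with any fixed LTL formulas in place of the $\Diamond a_i$.*

For example, the three invariants

$$x_1>0\Rightarrow x_2=x_3,\qquad x_1=0\Rightarrow x_2=x_3,\qquad x_1=\tfrac12\Rightarrow x_2=x_3$$

fall into cases 1, 2 and 3, respectively.

*Proof.* For the upper bounds, use one marker and Lemma 2. This gives a chain of polynomial size, with state set again called $S$. We must decide whether $x=(\Pr(X_0\in F_i\mid o_i))_i$ lies almost surely in $\Omega$.

**Polynomial time.** A finite union of rational affine subspaces is the zero set of one rational polynomial, a product of sums of squares. Apply Theorem 3.

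**Polynomial space.** Let $\Phi$ be the face that fixes the coordinates in $I_0$ to 0 and those in $I_1$ to 1. Choose a polynomial $p_\Phi$ whose zeros in $\Phi$ are $\Omega\cap\Phi$. Then $x$ almost surely avoids $\Phi\setminus\Omega$ iff

$$p_\Phi(x)\prod_{i\notin I_0\cup I_1}x_i(1-x_i)=0$$

almost surely on the event that $x_i=0$ for $i\in I_0$ and $1-x_i=0$ for $i\in I_1$. By Lemma 14, this event is $[G]$ for an automaton of exponential size. We linearize as in Lemma 13 and check condition (b) of Theorem 11 with one node. The dimension $d=|S|^k$ is polynomial.

Fix $s\in S$. Let $\mathcal A$ be an automaton with exponentially many states, say $\Delta$, that accepts those $u$ for which $us$ is possible and in $G$. By the saturation argument of Lemma 13, it suffices to consider $|u|\le\Delta d$. The constraints $\ell T_uz=0$ are therefore equivalent to $\Gamma z=0$, where

$$\Gamma=\sum_{u\text{ accepted},\ |u|\le\Delta d}(\ell T_u)^\top(\ell T_u).$$

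The entries of $\Gamma$ are obtained from the powers of one block matrix indexed by the states of $\mathcal A$. Its block for a pair of states is the sum of $T_t\otimes T_t$ over the letters $t$ leading from the first to the second.

The certificates with $\Gamma z=0$ form a polyhedron given by $z\ge0$ and linear equations. If it is nonempty, it has a vertex. So it is nonempty iff, after setting some set of coordinates to zero, the equations have a unique solution and that solution is nonnegative. We enumerate the $2^d$ sets.

Rational matrix powering and the solution of linear systems are in NC [7, 11], and hence need only polylogarithmic space. Our matrices have exponential size, and each of their bits is computable in polynomial space. The whole test therefore runs in polynomial space.

**A chain for the lower bounds.** Take a probabilistic finite automaton with acceptance probabilities $f(w)$, and rational points $z^0,z^1\in[0,1]^m$. Build a chain that simulates the automaton in its hidden state. At each step, with probability $1/2$, it emits a uniformly random letter and reads it. Otherwise it enters an absorbing state labeled *end*.

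In that state the propositions $a_i$ are set independently. Each is true with probability $z_i^1$ if the simulation accepted, and with probability $z_i^0$ if not. They are false in all other states.

Let $A_i=\emptyset$, and let every $B_i$ be the set $B$ consisting of the letters and *end*. Every word $w$ is emitted with positive probability. Given $w$, the vector of conditional probabilities is, at all times,

$$(1-f(w))\,z^0+f(w)\,z^1. \tag{9}$$

**PSPACE-hardness.** For each face $\Phi$, write $\Omega\cap\Phi$ as a finite union of nonempty sets $L\cap\Phi$, where $L$ is a rational affine subspace of the affine hull of $\Phi$. If every such $L\cap[0,1]^m$ were contained in $\Omega$, then $\Omega$ would be flat on the cube. So for some $\Phi$ and $L$ there are rational points $z^0\in(L\cap[0,1]^m)\setminus\Omega$ and $z^1\in L\cap\Phi$.

The point $z^0$ is in the closure of $\Phi$. Hence the segment from $z^0$ to $z^1$, without $z^0$, lies in $L\cap\Phi\subseteq\Omega$. Thus (9) belongs to $\Omega$ iff $f(w)>0$.

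Given a nondeterministic automaton, complete it with a rejecting sink and choose its transitions uniformly at random. Then $f(w)>0$ iff it accepts $w$. This reduces the PSPACE-complete universality problem to $\mathrm{Inv}(\Omega)$.

**Undecidability.** Suppose that $\Omega$ is not flat on a face $\Phi$. Write $\Omega\cap\Phi$ as a finite union of relatively open rational polyhedra. One of them has an affine hull $L$ with $L\cap\Phi\not\subseteq\Omega$. Choose a rational point $y$ in that polyhedron and a rational point $y'\in(L\cap\Phi)\setminus\Omega$. Put

$$y(\lambda)=y+\lambda(y'-y),\qquad\lambda^*=\inf\{\lambda\ge0\mid y(\lambda)\notin\Omega\}.$$

Then $\lambda^*$ is rational and $0<\lambda^*\le1$. Choose a rational $\varepsilon\in(0,\lambda^*)$ so small that $y(\lambda^*+\varepsilon)\in\Phi$ and membership of $y(\lambda)$ in $\Omega$ is constant on $(\lambda^*,\lambda^*+\varepsilon]$. Let $z^0=y(\lambda^*-\varepsilon)$ and $z^1=y(\lambda^*+\varepsilon)$.

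The values of $f(w)$ for which (9) lies outside $\Omega$ now form one of the sets $\{1/2\}$, $(1/2,1]$ and $[1/2,1]$. For each of these sets, it is undecidable whether a probabilistic automaton has a word with $f(w)$ in the set [13]. ∎

### 7.2 Extensions of the grammar

The equational fragment forbids equations under negation, under $\mathbb P(\cdot)>0$, on the right of $\mathsf U$ and on the left of $\mathsf R$. None of these restrictions can be dropped, and equations cannot be replaced by inequalities.

**Theorem 17.** *Adding any one of the following productions for $\theta$ makes model checking undecidable, even with linear terms:*

$$t\le0,\qquad\neg\theta,\qquad\mathbb P(\theta\mid[A],B)>0,\qquad\gamma\,\mathsf U\,\theta,\qquad\theta\,\mathsf R\,\gamma.$$

*Proof.* **The first three productions.** Use the chain from Theorem 16 with $m=1$, $z^0=0$ and $z^1=1$. Let $x$ be the term $\mathbb P(\Diamond a_1\mid B)$. The sentences

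$$\mathbb P\big(x\le\tfrac12\big)=1,\qquad\mathbb P\big(x\ne\tfrac12\big)=1,\qquad\mathbb P\big(\mathbb P(x=\tfrac12)>0\big)=1$$

each express one of the undecidable problems above or its complement.

**Until.** Let the chain restart after each *end*. The rounds are independent, their boundaries are visible, and every word almost surely occurs in some round. So $\mathbb P\big(\Diamond(\mathit{end}\wedge\mathbb P(a_1\mid B)=\tfrac12)\big)=1$ holds iff some word has $f(w)=1/2$.

**Release.** We adapt the classical simulation of zero tests by resets [2]. View a two-counter machine as a graph whose edges increment, decrement or zero-test a counter. It is undecidable whether the machine, started with both counters zero, can reach its halting vertex with both counters zero.

The chain starts in a state that performs no instruction. It then walks randomly through the graph, ignoring the counters and idling at dead ends. From the halting vertex it moves to an absorbing state labeled *halt*. The set $B$ reveals the walk.

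There are six hidden bits $i_0,i_1,i_2,d_0,d_1,d_2$, all initially true. An increment of counter $j\in\{1,2\}$ sets each of $i_0,i_j$ to false with probability $1/2$. A decrement does the same to $d_0,d_j$. A zero test sets $i_j$ and $d_j$ to true. Let $\theta$ be

$$\mathbb P(i_1\mid B)=2\,\mathbb P(d_1\mid B)\ \ \vee\ \ \mathbb P(i_2\mid B)=2\,\mathbb P(d_2\mid B)\ \ \vee\ \ 2\,\mathbb P(i_0\mid B)=\mathbb P(\Box d_0\mid B).$$

Consider a halting walk, and interpret its zero tests as resets. The value of $\mathbb P(i_j\mid B)$ is $2^{-r}$, where $r$ counts the increments of counter $j$ since its last reset, and similarly for $d_j$. So the first two equations say that the respective counter equals $-1$. The third says that the number of increments so far exceeds by one the number of decrements in the entire walk.

Thus $\theta$ is false at all times before *halt* iff the counters stay nonnegative and the walk has at most as many increments as decrements. When the counters stay nonnegative, the excess of increments over decrements is the sum of the final values and of all values discarded by resets. So this condition holds iff the walk is a genuine run that ends with both counters zero.

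Therefore $\mathbb P(\theta\,\mathsf R\,\neg\mathit{halt})=1$ holds iff no such run exists. ∎

## 8 Conclusion

Equations between probabilities conditioned on infinite traces can be verified exactly on all finite Markov chains, and in polynomial time for each fixed universal specification. The algorithm replaces the limiting conditional distributions by certificates that linear programming can find. This gives efficient tests for conditional independence and bounded leakage. Theorem 16 shows that equations, together with tests against 0 and 1, account for all decidable linear invariants of conditional probabilities.

We have not determined the optimal dependence on the formula. The degree of our polynomial bound grows with the specification, and our procedure for the full equational fragment is non-elementary. It also remains open whether the certificates extend to Markov decision processes, where an identity would have to hold under every scheduler.

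## References

1. E. Ábrahám and B. Bonakdarpour. HyperPCTL: A temporal logic for probabilistic hyperproperties. *QEST*, 2018.
2. T. Araki and T. Kasami. Some decision problems related to the reachability problem for Petri nets. *Theoretical Computer Science* 3, 1976.
3. C. Baier and J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
4. C. Baier, J. Klein, S. Klüppelholz and S. Märcker. Computing conditional probabilities in Markovian models efficiently. *TACAS*, 2014.
5. F. Biondi, A. Legay, B. F. Nielsen, P. Malacaria and A. Wąsowski. Information leakage of non-terminating processes. *FSTTCS*, 2014.
6. D. Blackwell and L. Dubins. Merging of opinions with increasing information. *Annals of Mathematical Statistics* 33, 1962.
7. A. Borodin, J. von zur Gathen and J. Hopcroft. Fast parallel matrix and GCD computations. *Information and Control* 52, 1982.
8. M. Carelli and B. Finkbeiner. Disintegration temporal logic for probabilistic hyperproperties. arXiv:2607.15223, 2026.
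9. T. Chen and S. Kiefer. On the total variation distance of labelled Markov chains. *CSL-LICS*, 2014.
10. M. R. Clarkson and F. B. Schneider. Hyperproperties. *Journal of Computer Security* 18, 2010.
11. S. A. Cook. A taxonomy of problems with fast parallel algorithms. *Information and Control* 64, 1985.
12. O. Darwin and S. Kiefer. On the sequential probability ratio test in hidden Markov models. *CONCUR*, 2022.
13. H. Gimbert and Y. Oualhadj. Probabilistic automata on finite words: Decidable and undecidable problems. *ICALP*, 2010.
14. E. Glasner. *Ergodic Theory via Joinings*. American Mathematical Society, 2003.
15. J. W. Gray III. Toward a mathematical foundation for information flow security. *IEEE Symposium on Security and Privacy*, 1991.
16. S. Kiefer and A. P. Sistla. Distinguishing hidden Markov chains. *LICS*, 2016.
17. R. van der Meyden and M. K. Patra. Undecidable cases of model checking probabilistic temporal-epistemic logic. *ACM Transactions on Computational Logic* 21, 2020.
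18. W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3. Springer, 1997.
19. W.-G. Tzeng. A polynomial-time algorithm for the equivalence of probabilistic automata. *SIAM Journal on Computing* 21, 1992.
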